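\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathcal Z}}

\begin{document}

\title[Spectral $N$-Bernoulli measures]{A short proof of the characterization of spectral $N$-Bernoulli measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, He and Lau proved that the $N$-Bernoulli measure with contraction ratio $\rho\in(0,1)$ has an orthonormal basis of exponentials exactly when $1/\rho$ is an integer multiple of $N$. We give a short, self-contained proof. After a normalization, every spectrum through $0$ consists of integers, and its multiples of $N$, rescaled by $\rho$, form another spectrum. This gives $\rho=p/q$ with $N\mid q$, without a discussion of cases. If $p>1$, it also gives spectra with arbitrarily long gaps, which the decay of the Fourier transform forbids.
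\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}

Write $e_\lambda(x)=e^{2\pi i\lambda x}$ and $e_\Lambda=\{e_\lambda:\lambda\in\Lambda\}$. A compactly supported probability measure $\mu$ on $\R$ is {\it spectral}, with {\it spectrum} $\Lambda\subset\R$, if $e_\Lambda$ is an orthonormal basis of $L^2(\mu)$. The study of such bases goes back to Fuglede \cite{F}, and the first singular continuous examples were the Cantor measures of Jorgensen and Pedersen \cite{JP}. Hu and Lau \cite{HuL} determined which Bernoulli convolutions carry infinitely many orthogonal exponentials. Dai \cite{D} then showed that the spectral ones are those whose contraction ratio is the reciprocal of an even integer.

For $0<\rho<1$ and an integer $N\ge2$, the {\it $N$-Bernoulli measure} is the probability measure determined by
$$
\mu_{\rho,N}(\cdot)=\frac1N\sum_{j=0}^{N-1}\mu_{\rho,N}(\rho^{-1}(\cdot)-j).
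$$
It is the law of $\sum_{k\ge0}\rho^{k+1}d_k$, where the $d_k$ are independent and uniform on $\{0,\dots,N-1\}$. Our purpose is to give a simple proof of the following theorem of Dai, He and Lau \cite{DHLau}.

\begin{theo}\label{main}
The measure $\mu_{\rho,N}$ is spectral if and only if $\rho=1/q$ for an integer $q$ divisible by $N$.
\end{theo}

The difficulty lies in the necessity. The proof in \cite{DHLau} excludes four classes of ratios, by four different arguments:

\smallskip
(i) irrational roots of rational numbers;

(ii) all other irrational numbers;

(iii) reduced fractions $p/q$ with $N\nmid q$;

(iv) reduced fractions $p/q$ with $N\mid q$ and $p>1$.
\smallskip

\noindent The last argument rests on a classification of the maximal orthogonal sets by labelled trees. Later work has treated more general digit sets. An and Wang \cite{AW} proved that $1/\rho$ must be an integer whenever the zeros of the mask lie in a lattice. Lu \cite{Lu} proved this for all integer digit sets, again excluding the analogues of (ii), (i) and the rational ratios in turn. A criterion of Liu and Zhou \cite{LZ} yields divisibility conditions once $1/\rho$ is known to be an integer.

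We replace (i)--(iii), and the classification by trees, by one statement that holds for all real $\rho$. Dilations preserve spectrality, so from now on $\mu$ denotes the law of
$$
\frac1N\sum_{k\ge0}\rho^kd_k ,
$$
which is a dilate of $\mu_{\rho,N}$.

\begin{theo}\label{structure}
Let $0<\rho<1$, and let $\Lambda$ be a spectrum of $\mu$ with $0\in\Lambda$. Then $\Lambda\subset\Z$, the set $\Lambda$ meets $1+N\Z$, and $\rho(\Lambda\cap N\Z)$ is again a spectrum of $\mu$.
\end{theo}

Applied twice, this gives $\rho=p/q$ with $N\mid q$. Applied repeatedly, it gives a spectrum inside $p^k\Z$ for every $k$. For $p>1$ we show that the gaps of integer spectra are uniformly bounded, and the necessity follows.

Several ingredients have earlier sources. Splitting a spectrum into residue classes to obtain spectra of a tail measure is a known device; see Deng and Chen \cite{DC}, and \cite{LML} for rational scales. Our Lemma \ref{split} is a version of it, proved with a test function of the kind used in \cite{LZ}. The logarithmic decay in Lemma \ref{decay} goes back to Kershner \cite{K}; see also \cite{D,DHLau}. The idea of combining this decay with Bessel's inequality for finite convolutions, block by block, is Dai's \cite{D}, and it is used in \cite{DHLau,AW,Lu}. The sufficiency is known from \cite{JP,LW,DHLai}, and we prove it by an argument of Strichartz \cite{S}. What appears to be new is the valuation argument that leads from Lemma \ref{split} to Theorem \ref{structure}, and the use of that theorem to reduce (iv) to a bound on gaps. No result of these papers is assumed. Beyond elementary Fourier analysis, we use only the fact that the valuation of $\Q$ at a prime extends to any number field.

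Section 2 fixes the notation and proves the sufficiency. Theorem \ref{structure} is proved in Section 3, and the necessity is completed in Section 4. Section 5 contains some remarks.

\section{\bf Preliminaries}

Let $\sigma$ be a compactly supported probability measure. Put $\widehat\sigma(t)=\int e^{-2\pi itx}\,d\sigma(x)$, and let $\ZZ(\widehat\sigma)$ be the set of real zeros of $\widehat\sigma$. Since $\langle e_\xi,e_\lambda\rangle_\sigma=\widehat\sigma(\lambda-\xi)$, the family $e_\Lambda$ is orthonormal in $L^2(\sigma)$ exactly when $(\Lambda-\Lambda)\setminus\{0\}\subset\ZZ(\widehat\sigma)$. We then call $\Lambda$ a {\it bi-zero set} of $\sigma$. A translate of a spectrum is a spectrum. The following criterion is from \cite{JP}.

\begin{lem}\label{Q}
If $\Lambda$ is a bi-zero set of $\sigma$, then $\sum_{\lambda\in\Lambda}|\widehat\sigma(\lambda-\xi)|^2\le1$ for all $\xi\in\R$. Equality holds for all $\xi$ if and only if $\Lambda$ is a spectrum of $\sigma$.
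\end{lem}

\begin{proof}
This is Bessel's inequality for $e_\xi$. Equality means that $e_\xi$ lies in the closed span of $e_\Lambda$, and the functions $e_\xi$, $\xi\in\R$, span a dense subspace of $L^2(\sigma)$.
\end{proof}

Throughout, $b=1/\rho$ and
$$
M(t)=\frac1N\sum_{d=0}^{N-1}e^{-2\pi i dt/N}.
$$
The function $M$ has period $N$, vanishes exactly on $\Z\setminus N\Z$, and satisfies $|M|<1$ outside $N\Z$. Let $\mu_n$ be the law of $\frac1N\sum_{k<n}\rho^kd_k$. Then
\begin{equation}\label{product}
\widehat\mu_n(t)=\prod_{k=0}^{n-1}M(\rho^kt),\qquad
\widehat\mu(t)=\widehat\mu_n(t)\,\widehat\mu(\rho^nt).
\end{equation}
As $\widehat\mu(\rho^nt)\to1$, we have $\widehat\mu_n\to\widehat\mu$ pointwise, and
\begin{equation}\label{zeros}
\ZZ(\widehat\mu)=\bigcup_{k\ge0}b^k(\Z\setminus N\Z).
\end{equation}

\begin{prop}\label{suff}
If $\rho=1/q$ for an integer $q$ divisible by $N$, then $\mu$ is spectral.
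\end{prop}

\begin{proof}
If $q=N$, then $\mu$ is Lebesgue measure on $[0,1]$, and $\Z$ is a spectrum. Let $q>N$, and put
$$
\Gamma_n=\Big\{\sum_{k<n}a_kq^k:\ a_k\in\{0,\dots,N-1\}\Big\},\qquad \Gamma=\bigcup_{n\ge1}\Gamma_n .
$$
Two distinct points of $\Gamma_n$ differ by an element of $q^k(\Z\setminus N\Z)$, where $k<n$ is the first place at which their digits differ. So $\Gamma_n$ is a bi-zero set of $\mu_n$, and $\Gamma$ is a bi-zero set of $\mu$. Since $\#\Gamma_n=N^n\ge\dim L^2(\mu_n)$, the set $\Gamma_n$ is a spectrum of $\mu_n$. Thus, for fixed $\xi$,
\begin{equation}\label{finite}
\sum_{\lambda\in\Gamma_n}|\widehat\mu_n(\lambda-\xi)|^2=1 .
\end{equation}
Fix $\kappa$ with $\frac{N-1}{q-1}<\kappa<1$. By \eqref{zeros}, $c=\min_{|t|\le\kappa}|\widehat\mu(t)|>0$. For large $n$, every $\lambda\in\Gamma_n$ satisfies $|\rho^n(\lambda-\xi)|\le\kappa$, so \eqref{product} gives $|\widehat\mu_n(\lambda-\xi)|^2\le c^{-2}|\widehat\mu(\lambda-\xi)|^2$. The right side is summable over $\Gamma$ by Lemma \ref{Q}. Dominated convergence in \eqref{finite} gives $\sum_{\lambda\in\Gamma}|\widehat\mu(\lambda-\xi)|^2=1$, so $\Gamma$ is a spectrum.
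\end{proof}

\section{\bf Structure of spectra for arbitrary contraction}

Let $\nu$ be the image of $\mu$ under $x\mapsto\rho x$. Then
$$
\mu=\mu_1*\nu,\qquad \widehat\mu=M\,\widehat\nu,\qquad
\ZZ(\widehat\nu)=\bigcup_{k\ge1}b^k(\Z\setminus N\Z).
$$
Given a spectrum $\Lambda$ of $\mu$, we split it into the sets
$$
\Lambda_j=\Lambda\cap(j+N\Z)\quad(0\le j<N),\qquad \Lambda'=\Lambda\setminus\Z .
$$
Let $H$ be the orthogonal complement of $e_{\Lambda'}$ in $L^2(\nu)$.

\begin{lem}\label{split}
For each $j$, the family $e_{\Lambda_j}$ is an orthonormal basis of $H$.
\end{lem}

\begin{proof}
Let $\lambda\in\Lambda_j$ and $\lambda'\in\Lambda_j\cup\Lambda'$ be distinct. Then $\widehat\mu(\lambda-\lambda')=0$ and $M(\lambda-\lambda')\ne0$, so $\widehat\nu(\lambda-\lambda')=0$. Hence $e_{\Lambda_j}$ is an orthonormal family in $H$.

Suppose that $g\in H$ is orthogonal to $e_{\Lambda_j}$, and define
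$$
L(f)=\iint f(x+y)\,\overline{e_j(x)g(y)}\,d\mu_1(x)\,d\nu(y),\qquad f\in L^2(\mu).
$$
Since $\mu=\mu_1*\nu$, the Cauchy--Schwarz inequality shows that $L$ is a bounded functional on $L^2(\mu)$. Moreover,
$$
L(e_t)=M(j-t)\,\langle e_t,g\rangle_\nu\qquad(t\in\R).
$$
The first factor vanishes on $\Lambda_i$ for $i\ne j$, and the second on $\Lambda_j\cup\Lambda'$. So $L$ annihilates the basis $e_\Lambda$, and $L=0$. It follows that $\langle e_t,g\rangle_\nu=0$ for all $t\notin\Z$, and by continuity for all $t$. Thus $g=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{structure}]
Since $0\in\Lambda_0$, the function $e_0$ lies in $H$. Expanding it in the basis $e_{\Lambda_1}$ gives
$$
\sum_{\lambda\in\Lambda_1}|\widehat\nu(\lambda)|^2=1 .
$$
Each term is less than $1$, because $|M(\rho^k\lambda)|<1$ when $\lambda\ne0$ and $k$ is large. So $\Lambda_1$ has at least two points. Their difference is a multiple of $N$ and a zero of $\widehat\nu$, that is,
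$$
Nu=b^ka\qquad\text{for some integers } u\ne0,\ \ k\ge1,\ \ a\notin N\Z .
$$
In particular $b$ is algebraic. As $N\nmid a$, some prime $\ell$ divides $N$ to a higher power than it divides $a$. Extend the $\ell$-adic valuation of $\Q$ to a valuation $v$ of the number field $\Q(b)$; see \cite[Chapter II]{Ne}. Thus $v(xy)=v(x)+v(y)$ and $v(x+y)\ge\min\{v(x),v(y)\}$. We have
$$
k\,v(b)=v(u)+v(N)-v(a)>0 .
$$
Consequently {\it every zero of $\widehat\nu$ lies in $\Q(b)$ and has positive valuation}.

Fix $\lambda_1\in\Lambda_1$, and suppose that there is some $\lambda\in\Lambda'$. In $L^2(\nu)$, the function $e_\lambda$ is orthogonal to both $e_0$ and $e_{\lambda_1}$, since these lie in $H$. So $\lambda$ and $\lambda_1-\lambda$ are zeros of $\widehat\nu$, and their sum $\lambda_1$ has positive valuation. This says that $\ell\mid\lambda_1$, which is impossible because $\lambda_1\equiv1\pmod N$ and $\ell\mid N$.

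Hence $\Lambda\subset\Z$ and $H=L^2(\nu)$. By Lemma \ref{split}, $\Lambda_0$ is a spectrum of $\nu$. Equivalently, $\rho\Lambda_0$ is a spectrum of $\mu$.
\end{proof}

\begin{coro}\label{rational}
If $\mu$ is spectral, then $\rho=p/q$ with $p,q$ coprime positive integers and $N\mid q$. Moreover, for every $k\ge0$, the measure $\mu$ has a spectrum contained in $p^k\Z$.
\end{coro}

\begin{proof}
Take a spectrum $\Lambda$ containing $0$. Then $\rho\Lambda_0$ is also a spectrum containing $0$, so by Theorem \ref{structure} it consists of integers and contains some $a\equiv1\pmod N$. Thus $ab\in N\Z$. Hence $b$ is rational, say $b=q/p$ in lowest terms. Then $N\mid aq$, and so $N\mid q$.

If $\Lambda\subset p^k\Z$, then $\rho\Lambda_0\subset\Z\cap q^{-1}p^{k+1}\Z=p^{k+1}\Z$. The last assertion follows by induction on $k$.
\end{proof}

\section{\bf Spectrality for rational contraction}

In this section, up to the final proof, $\rho=p/q$ in lowest terms and $p>1$.

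\begin{prop}\label{nonint}
For such $\rho$, the measure $\mu$ is not spectral.
\end{prop}

We need two estimates.

\begin{lem}\label{decay}
There are $C,\gamma>0$ such that $|\widehat\mu(t)|^2\le C(\log|t|)^{-\gamma}$ for $|t|>1$.
\end{lem}

\begin{proof}
As $|\widehat\mu|$ is even and at most $1$, we may assume that $t=Nb^ns$ with $n\ge1$ and $1\le s<b$. By \eqref{product},
$$
|\widehat\mu(t)|^2\le\prod_{k=0}^n|M(Nb^ks)|^2 .
$$
Let $a_k$ be an integer nearest to $b^ks$, so that $1\le a_k\le q^{k+1}$. Call $k$ {\it close} if $|b^ks-a_k|<1/(p+q)$, and {\it far} otherwise. For far $k$ we have $|M(Nb^ks)|^2\le\theta$, where $\theta\in(0,1)$ depends only on $N,p,q$.

If $k$ and $k+1$ are close, then $|pa_{k+1}-qa_k|<1$, so $pa_{k+1}=qa_k$. Hence, if $k,\dots,k+r$ are all close, then $p^r\mid a_k$, and so $2^r\le q^{k+1}$. For $k\ge1$ this gives $r\le2k\log_2q$. Fix an integer $K>2+2\log_2q$. Then each interval $[K^i,K^{i+1})$, $i\ge0$, contains a far index. Therefore $|\widehat\mu(t)|^2\le\theta^{\log_Kn-1}=\theta^{-1}n^{-\gamma}$, where $\gamma=\log_K(1/\theta)$. Since $\log t\le n\log(Nb^2)$, the lemma follows.
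\end{proof}

\begin{lem}\label{tail}
There is $R>0$ such that, for every bi-zero set $\Lambda\subset\Z$ of $\mu$ and every $\xi\in\R$,
$$
\sum_{\lambda\in\Lambda,\ |\lambda-\xi|\ge R}|\widehat\mu(\lambda-\xi)|^2<1 .
$$
\end{lem}

\begin{proof}
For distinct $\lambda,\lambda'\in\Lambda$, write $\lambda-\lambda'=(q/p)^ka$ with $k\ge0$ and $a\in\Z\setminus N\Z$. This difference is an integer, so it is divisible by $q^k$. If $|\lambda-\lambda'|<q^n$, it follows that $k<n$, and hence $\widehat\mu_n(\lambda-\lambda')=0$. By Lemma \ref{Q} applied to $\mu_n$,
\begin{equation}\label{window}
\sum_{\lambda\in\Lambda,\ |\lambda-\xi|<q^n/2}|\widehat\mu_n(\lambda-\xi)|^2\le1 .
\end{equation}

Since $b<q$, we can fix $\alpha>1$ with $b^{\alpha^2}<q$. Put $R_j=b^{\alpha^{j+1}}$ and $n_j=\lfloor\alpha^j\rfloor$. For all large $j$,
$$
R_{j+1}=\big(b^{\alpha^2}\big)^{\alpha^j}\le q^{n_j}/2
\qquad\text{and}\qquad
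\rho^{n_j}R_j\ge b^{(\alpha-1)\alpha^j}.
$$
So \eqref{product} and \eqref{window} with $n=n_j$, followed by Lemma \ref{decay}, give
$$
\sum_{\lambda\in\Lambda,\ R_j\le|\lambda-\xi|<R_{j+1}}|\widehat\mu(\lambda-\xi)|^2
\le\sup_{|t|\ge\rho^{n_j}R_j}|\widehat\mu(t)|^2\le C'\alpha^{-\gamma j}.
$$
Neither $C'$ nor the threshold for $j$ depends on $\Lambda$ or $\xi$. Take $R=R_J$, with $J$ beyond that threshold and so large that $C'\sum_{j\ge J}\alpha^{-\gamma j}<1$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{nonint}]
Suppose that $\mu$ is spectral. Take $R$ from Lemma \ref{tail} and choose $k$ with $p^k\ge2R$. By Corollary \ref{rational}, there is a spectrum $\Lambda\subset p^k\Z$. All its points are at distance at least $R$ from $\xi=p^k/2$. Hence $\sum_{\lambda\in\Lambda}|\widehat\mu(\lambda-\xi)|^2<1$, contrary to Lemma \ref{Q}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
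The sufficiency is Proposition \ref{suff}. Conversely, if $\mu$ is spectral, then $\rho=p/q$ with $N\mid q$ by Corollary \ref{rational}, and $p=1$ by Proposition \ref{nonint}.
\end{proof}

\section{\bf Remarks}

No separation of the pieces of $\mu$ is assumed at any point, so the overlapping range $\rho>1/N$ needs no special treatment. In Lemma \ref{split}, the functional $L$ is bounded whether or not the first digit can be recovered from the point.

Orthogonality alone cannot exclude case (iv). If $\rho=p/q$ in lowest terms and $N\mid q$, then $q^ka=b^k(p^ka)$ and $p$ is prime to $N$. So the infinite set $\Gamma$ from the proof of Proposition \ref{suff} is a bi-zero set of $\mu$ for every such $p$. What changes when $p>1$ is that the window in \eqref{window}, of length $q^n$, is exponentially longer than the scale $b^n$ at which the factor $\widehat\mu(\rho^nt)$ begins to decay.

The proof of Lemma \ref{split} uses the fact that the zeros of $M$ are exactly the nonzero residue classes modulo $N$. The argument as given therefore does not recover the results of \cite{AW,Lu} on the conjecture of {\L}aba and Wang \cite{LW} for general digit sets.

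\begin{thebibliography}{99}

\bibitem{AW}
{\sc L.-X. An and C. Wang}, {\it On self-similar spectral measures}, J. Funct. Anal. 280 (2021), 108821.

\bibitem{D}
{\sc X.-R. Dai}, {\it When does a Bernoulli convolution admit a spectrum?}, Adv. Math. 231 (2012), 1681--1693.

\bibitem{DHLai}
{\sc X.-R. Dai, X.-G. He and C.-K. Lai}, {\it Spectral property of Cantor measures with consecutive digits}, Adv. Math. 242 (2013), 187--208.

\bibitem{DHLau}
{\sc X.-R. Dai, X.-G. He and K.-S. Lau}, {\it On spectral $N$-Bernoulli measures}, Adv. Math. 259 (2014), 511--531.

\bibitem{DC}
{\sc Q.-R. Deng and J.-B. Chen}, {\it Uniformity of spectral self-affine measures}, Adv. Math. 380 (2021), 107568.

\bibitem{F}
{\sc B. Fuglede}, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{HuL}
{\sc T.-Y. Hu and K.-S. Lau}, {\it Spectral property of the Bernoulli convolutions}, Adv. Math. 219 (2008), 554--567.

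\bibitem{JP}
{\sc P. Jorgensen and S. Pedersen}, {\it Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.

\bibitem{K}
{\sc R. Kershner}, {\it On singular Fourier--Stieltjes transforms}, Amer. J. Math. 58 (1936), 450--452.

\bibitem{LW}
{\sc I. {\L}aba and Y. Wang}, {\it On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.

\bibitem{LZ}
{\sc J.-C. Liu and H.-X. Zhou}, {\it A non-spectrality criterion based on zeros of the Fourier transform and its applications}, arXiv:2612.16316.

\bibitem{Lu}
{\sc Z.-Y. Lu}, {\it Integer reciprocal contraction ratios of self-similar spectral measures}, arXiv:2611.38773.

\bibitem{LML}
{\sc J. J. Luo, L. Mao and J.-C. Liu}, {\it Spectrality of alternating-sign Moran measures}, arXiv:2412.13427.

\bibitem{Ne}
{\sc J. Neukirch}, {\it Algebraic Number Theory}, Springer, Berlin, 1999.

\bibitem{S}
{\sc R. Strichartz}, {\it Mock Fourier series and transforms associated with certain Cantor measures}, J. Anal. Math. 81 (2000), 209--238.

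\end{thebibliography}

\end{document}
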